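\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
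\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Equality in the restriction theorem]{Equality and reverse inclusions in the restriction theorem for Hodge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the restriction theorem for Hodge ideals along a morphism $Y\to X$ is an equality for all coefficients if and only if the morphism is non-characteristic, and that it suffices to test the ideals of index $\lfloor \dim Y/2\rfloor$. For general members of linear systems with base points we prove reverse inclusions, with optimal exponents. We deduce the equality case of subadditivity and a numerical criterion for equisingularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an effective divisor, with local equation $f$, on a smooth complex variety $X$ of dimension $n$. Throughout the paper $\alpha$ denotes a rational number in $(0,1]$. The Hodge ideals of $D$ record M.~Saito's Hodge filtration on the left $\DD_X$-module $\M_\alpha=\OO_X[1/f]f^{-\alpha}$, through the formula
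$$F_k\M_\alpha=I_k(D,\alpha)\cdot f^{-k-\alpha}\qquad (k\ge 0).$$
If $D$ is reduced, these are the ideals $I_k(\alpha D)$ of Musta\c{t}\u{a} and Popa \cite{MP1}, \cite{MP3}. In general we have $I_k(D,1)=\OO_X\big(-(k+1)(D-D_{\rm red})\big)\cdot I_k(D_{\rm red})$.

Let $g\colon Y\to X$ be a morphism of smooth varieties with $g(Y)\not\subseteq{\rm Supp}(D)$, and put $D_Y=g^*D$. The Restriction Theorem \cite[Theorem A]{MP2}, extended to all $\alpha$ in \cite[Theorem 13.1]{MP3}, gives
\begin{equation}\label{res}
I_k(D_Y,\alpha)\subseteq I_k(D,\alpha)\cdot\OO_Y .
\end{equation}
(It is stated for hypersurfaces; the general case follows by using the graph of $g$.) It also asserts equality for general members of basepoint-free linear systems. In this paper we determine when equality holds for all coefficients, and we bound its failure in the presence of base points.

Denote by $\Lambda_D\subseteq T^*X$ the union of the zero section and of the limits, at points of $D$, of conormal vectors to the level sets of $f$. This is the characteristic variety of every $\M_\alpha$; see \cite[Theorem 3.4.2]{BMM}. The \emph{characteristic locus} of $g$ is the closed subset
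$$\Sigma=\{y\in Y\mid dg_y^*(\xi)=0\text{ for some nonzero }\xi\in\Lambda_D\cap T^*_{g(y)}X\}$$
of ${\rm Supp}(D_Y)$, and $g$ is \emph{non-characteristic} if $\Sigma=\emptyset$. This condition is known to be sufficient for equality: see \cite[Theorem 1.2]{DMST} for multiplier ideals, and \cite{MP2}, \cite[Appendix]{Sa3}, \cite{MP3} for Hodge ideals. There are further sufficient conditions in \cite[Theorem 1.4]{DM} for families with constant Milnor number, in \cite{Ol} for weighted Hodge ideals, and in \cite[Theorem 1.2]{SY} for higher multiplier ideals.

Our main result is the converse, in an effective form. Let $\A(D)$ be the finite set consisting of $1$ and of those $\alpha$ for which $e^{2\pi i\alpha}$ is an eigenvalue of the monodromy on the nearby cycles of $f$.

\begin{introthm}\label{thmA}
Fix an integer $k\ge\lfloor\dim Y/2\rfloor$. The following are equivalent:
\begin{enumerate}
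\item[(i)] $g$ is non-characteristic.
\item[(ii)] $I_p(D_Y,\alpha)=I_p(D,\alpha)\cdot\OO_Y$ for all $p\ge0$ and all $\alpha$.
\item[(iii)] $I_k(D_Y,\alpha)=I_k(D,\alpha)\cdot\OO_Y$ for all $\alpha\in\A(D)$.
\item[(iv)] $I_k(D_Y,1)=I_k(D,1)\cdot\OO_Y$, and the sheaf $g^*I_k(D,1)$ is torsion-free.
\end{enumerate}
\end{introthm}

The bound on $k$ is optimal in every dimension (Example \ref{node}). One might hope that equality for all $k$ and for $\alpha=1$ alone implies (i). This is false: for any fixed $\alpha$, every hypersurface satisfies equality for all $k$ after passing to a cyclic cover of high degree branched along it (Proposition \ref{cover}). Thus no finite set of coefficients independent of $D$ can replace $\A(D)$, and torsion-freeness cannot be dropped from (iv).

There is also a criterion for equality in a bounded range. It includes the higher multiplier ideals $\widetilde I_k(D,\alpha)$ of \cite{Sa3}, \cite{SY}, whose definition is recalled in \S\ref{nearby}.

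\begin{introthm}\label{thmB}
Let $\beta>0$. The following conditions, each required for all pairs $(k,\alpha)$ with $k+\alpha\le\beta$, are equivalent:
\begin{enumerate}
\item[(i)] $I_k(D_Y,\alpha)=I_k(D,\alpha)\cdot\OO_Y$.
\item[(ii)] The map $g^*I_k(D,\alpha)\to\OO_Y$ is an isomorphism onto $I_k(D_Y,\alpha)$.
\item[(iii)] $\widetilde I_k(D_Y,\alpha)=\widetilde I_k(D,\alpha)\cdot\OO_Y$.
\end{enumerate}
If they hold, then every component of $\Sigma$ has codimension at least $2\beta$ in $Y$.
\end{introthm}

When $D$ is the origin of $\mathbf A^1$, condition (i) says that the minimal exponent of $D_Y$ is at least $\beta$, and we recover the bound on the codimension of its singular locus in \cite[Corollary 1.4]{SY}.

A general member of a linear system with base points is usually characteristic. In this situation (\ref{res}) can be reversed, up to a power of the base ideal.

\begin{introthm}\label{thmC}
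Let $Z$ be the intersection of $r$ general members of a linear system on $X$ with base ideal $\fb$. Assume that $Z$ is smooth of codimension $r$, with no component contained in $D$. Then for all $k$ and $\alpha$ we have
$$\fb^{\,k+r}\cdot I_k(D,\alpha)\cdot\OO_Z\subseteq I_k(D_Z,\alpha)\subseteq I_k(D,\alpha)\cdot\OO_Z .$$
If $\fb$ is the ideal $\fm_x$ of a point and $\dim Z\ge2$, then the exponent $k+r$ can be replaced by $n-1$, and by $n-2$ when $\alpha=1$.
\end{introthm}

None of the three exponents can be lowered (Example \ref{cone}). For $\fb=\OO_X$ we recover the equality in \cite[Theorem A]{MP2}. A reverse inequality for the minimal exponent of a general hypersurface through a point was proved in \cite[Theorem 1.5]{DM}.

In \cite{MP2} the Restriction Theorem is applied to subadditivity and to semicontinuity. Theorem \ref{thmA} has a counterpart in each of these directions.

\begin{introcor}\label{corD}
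Let $D_1$ and $D_2$ be effective divisors on $X$, and fix $k\ge\lfloor n/2\rfloor$. We have
$$I_k(D_1+D_2,\alpha)=\sum_{i+j=k}I_i(D_1,\alpha)\cdot I_j(D_2,\alpha)\cdot\OO_X(-jD_1-iD_2)$$
for all $\alpha$ if and only if $\Lambda_{D_1}\cap\Lambda_{D_2}$ is the zero section.
\end{introcor}

\begin{introthm}\label{thmE}
Let $h\colon X\to T$ be a smooth projective morphism of relative dimension $m$ between smooth varieties, and let $D$ be a relative effective divisor with reduced fibers $D_t$. Fix $k\ge\lfloor m/2\rfloor$. The Hilbert polynomial of $\OO_{X_t}/I_k(D_t)$ takes its generic value if and only if the inclusion of $X_t$ is non-characteristic. The set of such $t$ is open, and over it the subschemes defined by $I_p(D_t,\alpha)$ form a flat family, for all $p$ and $\alpha$.
\end{introthm}

Regarding the methods, we start as in \cite{MP2} from the description of restriction by the $V$-filtration, available in any codimension by \cite{CD}, \cite{CDS}. The difficulty is that an equality of ideals does not see the torsion of $g^*I_k(D,\alpha)$. The key step is to filter $\OO_X/I_k(D,\alpha)$ by pieces of nearby cycles that are controlled by Hodge ideals of strictly smaller level $k+\alpha$, so that equality below a given level rules out torsion at that level. A weight argument then bounds the first level at which the vanishing cycles along a hypersurface appear.

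\section{Background and preliminary results}

We use left $\DD$-modules, normalized so that $\QQ_X^H[n]$ corresponds to $\OO_X$ with $\gr^F_p\OO_X=0$ for $p\neq0$. By a \emph{Hodge module} we mean the filtered $\DD$-module underlying a mixed Hodge module \cite{Sa1}, \cite{Sa2}, or an eigenspace for an automorphism of finite order of such an object. For instance, $\M_\alpha$ arises in this way from a cyclic cover of $X\smallsetminus D$.

Hodge ideals, higher multiplier ideals, $\Lambda_D$ and $\A(D)$ are compatible with pull-back by the projection $Y\times X\to X$. In Theorems \ref{thmA} and \ref{thmB} we may therefore replace $g$ by its graph, and work locally. From now on $i\colon Z\hookrightarrow X$ is a smooth closed subvariety of dimension $m$ and codimension $r\geq 1$, with no component contained in $D$. It is defined by part $t_1,\dots,t_r$ of a system of coordinates. We write $\N_\alpha=\M_\alpha\otimes\OO_Z$, endowed with the Hodge filtration associated to $D_Z$, and $u|_Z$ for the image in $\N_\alpha$ of a section $u$ of $\M_\alpha$.

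\subsection{The $V$-filtration along a subvariety}

Let $V^j\DD_X$ consist of the operators sending $\I_Z^a$ into $\I_Z^{a+j}$ for all $a$. An \emph{Euler field} is a vector field $\theta$ that vanishes along $Z$ and acts as the identity on $\I_Z/\I_Z^2$, such as $\sum t_i\partial_{t_i}$. A Hodge module $\M$ has a decreasing Kashiwara--Malgrange filtration $V^\gamma\M=V_Z^\gamma\M$, indexed discretely by $\QQ$. It is the unique good filtration over $V^\bullet\DD_X$ for which $\theta+r-\gamma$ is nilpotent on $\gr_V^\gamma\M$. A section $u$ lies in $V^\gamma\M$ if and only if
\begin{equation}\label{bfn}
b(\theta+r)u\in V^1\DD_X\cdot u\quad\text{for a nonzero polynomial $b$ with all roots $\ge\gamma$.}
\end{equation}
Morphisms of $\DD$-modules are strictly compatible with $V$.

\begin{theorem}[{\cite[Theorems 1.1, 1.2]{CD}, \cite[Theorems 1, 2]{CDS}}]\label{CD}
For a Hodge module $\M$, consider the Koszul complexes on $t_1,\dots,t_r$
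$$A^\chi=\big[V^\chi\M\to(V^{\chi+1}\M)^{\oplus r}\to\cdots\to V^{\chi+r}\M\big],$$
with the filtrations induced by $F$.
\begin{enumerate}
\item[(a)] $A^\chi$ is filtered acyclic for $\chi>0$.
\item[(b)] $A^0$ and $A^0/A^{>0}$ are strict, and compute $i^!\M$ with its Hodge filtration, up to a shift of indices. The inclusion of $A^0$ in the Koszul complex of $\M$ is a quasi-isomorphism.
\item[(c)] $F_p\gr_V^\gamma\M=\sum_i\partial_{t_i}F_{p-1}\gr_V^{\gamma+1}\M$ for $\gamma<0$.
\item[(d)] $(\bigoplus_\gamma\gr_V^\gamma\M,F)$ is the Verdier specialization $\Sp_Z\M$, a Hodge module on the normal bundle of $Z$.
\end{enumerate}
\end{theorem}

Since $F_{-1}\M_\alpha=0$, part (c) gives
\begin{equation}\label{low}
F_k\M_\alpha\subseteq V^{-k}\M_\alpha .
\end{equation}
By base change \cite[4.4.3]{Sa2}, we have $i^!\M_\alpha\simeq\N_\alpha[-r]$ up to a Tate twist. The twist can be read off away from $D$, and the automorphisms of the $\DD$-module $\N_\alpha$ are locally scalars. Hence, by part (b), restriction of sections induces an isomorphism
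\begin{equation}\label{formula}
F_kV^r\M_\alpha\Big/\sum_it_i\,F_kV^{r-1}\M_\alpha\xrightarrow{\ \sim\ }F_k\N_\alpha .
\end{equation}
This contains (\ref{res}); for $r=1$ it is the argument of \cite{MP2}.

\begin{lemma}\label{tor}
If $Q$ is a Hodge module with $F_kQ\subseteq V^rQ$, then $\Tor_j(\gr^F_kQ,\OO_Z)=0$ for all $j>0$.
\end{lemma}

\begin{proof}
The complex $\gr^F_kA^1$ associated to $Q$ is acyclic. It agrees with the Koszul complex of $\gr_k^FQ$, except that its last term is a subsheaf of $\gr^F_kQ$.
\end{proof}

\subsection{Two notions of equality}

We say that $Z\subset X$ satisfies $(E_{k,\alpha})$ if $I_k(D_Z,\alpha)=I_k(D,\alpha)\cdot\OO_Z$. It satisfies the stronger condition $(S_{k,\alpha})$ if in addition
$$\Tor_1\big(\OO_X/I_k(D,\alpha),\OO_Z\big)=0.$$
This Tor sheaf is the kernel of $i^*I_k(D,\alpha)\to\OO_Z$, that is, the torsion of $i^*I_k(D,\alpha)$. The stronger condition is easy to express through the $V$-filtration; compare the criterion for base change in codimension one in \cite[\S4.4]{Di}.

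\begin{lemma}\label{strong}
The condition $(S_{k,\alpha})$ holds if and only if $F_k\M_\alpha\subseteq V^r\M_\alpha$.
\end{lemma}

\begin{proof}
If the inclusion holds, then (\ref{formula}) reads $F_k\M_\alpha\otimes\OO_Z\simeq F_k\N_\alpha$, which is $(S_{k,\alpha})$. Conversely, this isomorphism and (\ref{formula}) give $F_k\M_\alpha=F_kV^r\M_\alpha+\I_ZF_k\M_\alpha$, and we apply Nakayama's lemma.
\end{proof}

\begin{lemma}\label{nonchar}
Fix $\alpha$. Then $Z$ is non-characteristic if and only if $\M_\alpha=V^r\M_\alpha$, that is, if and only if $(S_{k,\alpha})$ holds for all $k$.
\end{lemma}

\begin{proof}
If $Z$ is non-characteristic, then near $Z$ the module $\M_\alpha$ is coherent over the differential operators along the fibers of $(t_1,\dots,t_r)$. It follows that the filtration $\I_Z^{\lceil\gamma\rceil-r}\M_\alpha$, where $\I_Z^a=\OO_X$ for $a\le0$, has the defining properties of $V^\gamma\M_\alpha$.

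Conversely, if all $(S_{k,\alpha})$ hold, then $\gr^F\M_\alpha\otimes\OO_Z=\gr^F\N_\alpha$ is finite over $\gr^F\DD_Z$. Thus $\Lambda_D|_Z\to T^*Z$ is finite. As $\Lambda_D$ is conic, it contains no nonzero conormal vector to $Z$.
\end{proof}

\subsection{Hodge ideals and nearby cycles}\label{nearby}

Let $B_f=\bigoplus_{j\ge0}\OO_X\partial_z^j\delta$ be the direct image of $\OO_X$ by the graph of $f$, where $z$ is the coordinate on $\mathbf A^1$. We put $F_kB_f=\bigoplus_{j\le k}\OO_X\partial_z^j\delta$ and $s=-\partial_zz$, so that
$$s\cdot\partial_z^j\delta=j\partial_z^j\delta-f\partial_z^{j+1}\delta .$$
To avoid confusion, we write $U^\bullet$ for the $V$-filtration of $B_f$ along $z=0$. The ideal $\widetilde I_k(D,\alpha)$ consists of the coefficients of $\partial_z^k\delta$ in the sections of $F_kU^\alpha$.

We need the following standard facts on nearby and vanishing cycles \cite[\S3.2, \S5.1]{Sa1}. Each $\gr_U^\gamma B_f$ is a Hodge module on $X$. The operator $\nu=s+\gamma$ on it is nilpotent, and $\nu^a$ maps $F_p$ onto $F_{p+a}\cap\im\nu^a$. For $0<\gamma\le1$ and $j\ge0$, the map $\partial_z^j\colon\gr_U^\gamma\to\gr_U^{\gamma-j}$ commutes with $\nu$ and sends $F_p$ onto $F_{p+j}$; for $\gamma=1$ this uses that $B_f$ has no quotient supported on $z=0$. If $\alpha\notin\A(D)$, then $\gr_U^\alpha=0$, and $\M_\alpha$ is a simple $\DD$-module.

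The map $\partial_z^j\delta\mapsto\alpha(\alpha+1)\cdots(\alpha+j-1)f^{-j-\alpha}$ gives an exact sequence
$$0\to F_{k-1}B_f\xrightarrow{s+\alpha}F_kB_f\to\OO_X\cdot f^{-k-\alpha}\to0 .$$
By \cite[Theorem A$'$]{MP4}, in the form given in \cite[Corollary 1.2]{DY}, it restricts to an exact sequence
\begin{equation}\label{MPseq}
0\to F_{k-1}U^\alpha\xrightarrow{s+\alpha}F_kU^\alpha\to F_k\M_\alpha\to0 ,
\end{equation}
and the resulting map $U^\alpha\to\M_\alpha$ is $\DD_X$-linear.

\begin{lemma}\label{filtration}
The sheaf $\OO_X/I_k(D,\alpha)$ has a finite filtration with quotients $\gr^F_kQ$, where each $Q$ is a Hodge module with the following property. There are $\gamma\in\A(D)$ and $p\ge0$ with
$$p+\gamma<k+\alpha,$$
and a $\DD_X$-linear map $\M_\gamma\to Q$ sending $F_p\M_\gamma$ onto $F_kQ$.
\end{lemma}

\begin{proof}
The two exact sequences identify $\OO_X/I_k(D,\alpha)$ with the cokernel of
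$$s+\alpha\colon F_{k-1}(B_f/U^\alpha)\to F_k(B_f/U^\alpha).$$
Filter $B_f/U^\alpha$ by $U^\bullet$, and refine by the images of the powers of $\nu$. The quotients are the Hodge modules $Q=\nu^a\gr_U^{\gamma'}/\nu^{a+1}\gr_U^{\gamma'}$ with $\gamma'<\alpha$, and only finitely many have $F_kQ\neq0$. On $Q$ the operator $s+\alpha$ is the nonzero scalar $\alpha-\gamma'$. It therefore induces an injection $F_{k-1}Q\to F_kQ$ with cokernel $\gr^F_kQ$, and the snake lemma gives the filtration.

Write $\gamma'=\gamma-j$ with $0<\gamma\le1$ and $j\ge0$. The composition
$$\M_\gamma=U^\gamma/(s+\gamma)U^\gamma\longrightarrow\gr_U^\gamma/\nu\gr_U^\gamma\xrightarrow{\ \nu^a\partial_z^j\ }Q$$
sends $F_p$ onto $F_k$ for $p=k-a-j$, and $p+\gamma\le k+\gamma'<k+\alpha$. If $F_kQ\ne0$, then $p\ge0$ and $\gamma\in\A(D)$.
\end{proof}

\section{Main results}

\subsection{Equality in the restriction theorem}

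We begin with the step that removes the torsion.

\begin{proposition}\label{key}
Suppose that $(E_{p,\gamma})$ holds whenever $\gamma\in\A(D)$ and $p+\gamma<k+\alpha$. Then the conditions $(E_{k,\alpha})$, $(S_{k,\alpha})$, and $\widetilde I_k(D_Z,\alpha)=\widetilde I_k(D,\alpha)\cdot\OO_Z$ are equivalent.
\end{proposition}

\begin{proof}
There are finitely many pairs $(p,\gamma)$ as in the statement. By induction on their number, they all satisfy $(S_{p,\gamma})$. Lemma \ref{strong} then shows that each $Q$ in Lemma \ref{filtration} satisfies $F_kQ\subseteq V^rQ$. By Lemma \ref{tor} we have
\begin{equation}\label{torQ}
\Tor_1(\gr^F_kQ,\OO_Z)=0 .
\end{equation}
The same vanishing follows for $\OO_X/I_k(D,\alpha)$, so the first two conditions are equivalent.

For the third we use the family of ideals introduced in \cite[Theorem 1.3]{DY}. Let $R$ be obtained from $\CC[\lambda]$ by inverting $1+j\lambda$ for $0<j<k$, and $1-\gamma'\lambda$ for those $\gamma'<\alpha$ with $F_k\gr_U^{\gamma'}\neq0$ for $f$ or for $f|_Z$. The cokernel of
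$$1+\lambda s\colon F_{k-1}B_f\otimes_\CC R\to F_kB_f\otimes_\CC R$$
is free over $\OO_X\otimes R$, with basis $\partial_z^k\delta$. The image of $F_kU^\alpha\otimes R$ is thus an ideal $\J\subseteq\OO_X\otimes R$. It specializes to $\widetilde I_k(D,\alpha)$ at $\lambda=0$, and to $I_k(D,\alpha')$ at $\lambda=1/\alpha'$ for all $\alpha'\le\alpha$ close to $\alpha$. Define $\J'\subseteq\OO_Z\otimes R$ in the same way from $f|_Z$.

The proof of Lemma \ref{filtration} applies to $1+\lambda s$, which acts on $Q\otimes R$ as the unit $1-\gamma'\lambda$. Together with (\ref{torQ}), it shows that both
$$\mathcal F=(\OO_Z\otimes R)/\J\OO_Z\quad\text{and}\quad\mathcal F'=(\OO_Z\otimes R)/\J'$$
are iterated extensions of modules $\mathcal G\otimes R$, with $\mathcal G$ coherent on $Z$. Taking $Z$ affine, they are in particular free over $R$. By (\ref{res}), a section of $\J'$ vanishes in infinitely many fibers of $\mathcal F$, hence in $\mathcal F$. We obtain a surjection $\mathcal F'\to\mathcal F$, whose kernel $\mathcal K$ commutes with specialization of $\lambda$. The associated primes of $\mathcal K\subseteq\mathcal F'$ are extended from $\OO_Z$, so its support is the product of a closed subset of $Z$ with ${\rm Spec}\,R$. Therefore the fiber of $\mathcal K$ at $0$ vanishes if and only if its fiber at $1/\alpha$ does.
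\end{proof}

\begin{lemma}\label{monotone}
The condition $(E_{k+1,\alpha})$ implies $(E_{k,\alpha})$.
\end{lemma}

\begin{proof}
Let $u\in F_k\M_\alpha$ and $v=u|_Z$. Vector fields $\xi$ on $Z$ extend locally to $X$, so by hypothesis $v$ and all $\xi v$ lie in $F_{k+1}\N_\alpha$. The class of $v$ in $\gr^F_{k+1}\N_\alpha$ is thus killed by the symbols of all vector fields, and it vanishes away from $D_Z$. The submodule of $\gr^F\N_\alpha$ that it generates has support of dimension less than $m$ in $T^*Z$. But $\gr^F\N_\alpha$ is Cohen--Macaulay of dimension $m$ by \cite[5.1.13]{Sa1}. Hence this class is zero, that is, $v\in F_k\N_\alpha$.
\end{proof}

The next proposition is the source of the numerical bounds.

\begin{proposition}\label{weights}
Suppose that $r=1$, and let $\Gamma$ be a component of $\Sigma$, of codimension $c$ in $Z$.
\begin{enumerate}
\item[(a)] If $(S_{k,1})$ holds, then $c\ge2k+2$.
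\item[(b)] If $(S_{k,\alpha})$ holds whenever $k+\alpha\le\beta$, then $c\ge2\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work near the generic point of $\Gamma$, and write $t=t_1$. By Lemma \ref{nonchar}, for every $\alpha$ the module $\bigoplus_{0\le\gamma<1}\gr_V^\gamma\M_\alpha$ has support exactly $\Gamma$. By Lemma \ref{strong}, the condition $(S_{k,\alpha})$ implies
\begin{equation}\label{van}
F_k\gr_V^\gamma P=0\quad\text{for $\gamma<1$ and every Hodge subquotient $P$ of $\M_\alpha$.}
\end{equation}

Recall from \cite[\S5.1]{Sa1} that if $P$ is pure of weight $w$, then
$$\psi_{t,\ne1}P=\bigoplus_{0<\gamma<1}(\gr_V^\gamma P,F_\bullet)\quad\text{and}\quad\varphi_{t,1}P=(\gr_V^0P,F_{\bullet+1})$$
are mixed Hodge modules on $Z$. Their weight filtrations are the monodromy filtrations, centered at $w-1$ and $w$ respectively. A pure Hodge module $Q$ of weight $w'$ on $Z$, with support $\Gamma$, is generically a variation of Hodge structure of weight $w'-m+c$. If the Hodge type $(a,b)$ occurs in it, then so does the conjugate type $(b,a)$. These contribute to $\gr^F_pQ$ and $\gr^F_{p'}Q$, where $p=c-a$ and $p'=c-b$. Hence
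\begin{equation}\label{sym}
p+p'=c+m-w' .
\end{equation}

(a) Choose $P=\gr^W_w\M_1$ such that $\psi_{t,\neq1}P$ or $\varphi_{t,1}P$ has support $\Gamma$. Since $W_{m+1}\M_1=\OO_X$, we have $w\ge m+2$. In the first case there is a graded piece of weight $w'\ge m+1$, and (\ref{sym}) gives $F_p\psi_{t,\ne1}P\neq0$ for some $p\le(c-1)/2$. In the second case there is one of weight $w'\ge m+2$, and we get $F_{p+1}\gr^0_VP\neq0$ with $p+1\le c/2$. In both cases (\ref{van}) gives $k+1\le c/2$.

(b) Suppose that $c<2\beta$. Note that $c\ge1$. For a small rational $\epsilon>0$, write
$$c/2+\epsilon=k_1+\alpha_1\quad\text{and}\quad c/2-\epsilon=k_2+\alpha_2 .$$
Then $\alpha_1+\alpha_2=1$ and $k_1+k_2=c-1$. Moreover, both conditions $(S_{k_j,\alpha_j})$ hold, and neither $\alpha_j$ lies in $\A(D)\cup\A(D_Z)$.

We claim that $\gr_V^0\M_{\alpha_1}=0$. Since $\M_{\alpha_1}$ is simple, $\partial_t\colon\gr^1_V\to\gr_V^0$ is surjective and $t\colon\gr_V^0\to\gr_V^1$ is injective. Thus the nilpotent endomorphism $\theta=t\partial_t$ of $\gr^1_V$ has image isomorphic to $\gr_V^0$, and cokernel $\N_{\alpha_1}$. Now $\im\theta/\im\theta^2$ is a quotient of the simple module $\N_{\alpha_1}$ and is supported on $\Gamma$, so it is zero. By nilpotence $\im\theta=0$, as claimed.

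It follows that $\psi_{t,\neq1}\M_{\alpha_1}$ has support $\Gamma$. The modules $\M_{\alpha_1}$ and $\M_{\alpha_2}$ are complex conjugate eigenspaces in a pure Hodge module of weight $m+1$, namely the intermediate extension of the local system given by a cyclic cover of $X\smallsetminus D$. Take a Hodge type occurring in a graded piece of $\psi_{t,\neq1}\M_{\alpha_1}$ of weight $w'\ge m$. The conjugate type occurs in $\psi_{t,\ne1}\M_{\alpha_2}$. By (\ref{van}) we have $p\ge k_1+1$ and $p'\ge k_2+1$. Thus $p+p'\ge c+1$, contradicting (\ref{sym}).
\end{proof}

To reduce to codimension one, suppose that $Z=h^{-1}(o)$ for a smooth morphism $h\colon X\to T$; locally this is always the case. By generic smoothness, applied to the strata of a Whitney stratification, the fibers of $h$ over a dense open subset $T_0$ are non-characteristic. Choose a smooth locally closed curve $C\subseteq T$ through $o$ with $C\smallsetminus\{o\}\subseteq T_0$. Put $X_C=h^{-1}(C)$, discarding the components that do not meet $Z$, and $D_C=D|_{X_C}$. Then $Z$ is a divisor in $X_C$.

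\begin{lemma}\label{curve}
\begin{enumerate}
\item[(a)] Each of the conditions $(E_{k,\alpha})$ and $(S_{k,\alpha})$ for $Z\subset X$ implies the same condition for $Z\subset X_C$.
\item[(b)] The characteristic locus of $Z\subset X$ is contained in that of $Z\subset X_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I=I_k(D_C,\alpha)$ and $J=I_k(D,\alpha)\cdot\OO_{X_C}$. By (\ref{res}), we have $I\subseteq J$ and
$$I_k(D_Z,\alpha)\subseteq I\cdot\OO_Z\subseteq J\cdot\OO_Z=I_k(D,\alpha)\cdot\OO_Z .$$
This proves (a) for $(E_{k,\alpha})$. If $(S_{k,\alpha})$ holds, then the injection $I_k(D,\alpha)\otimes\OO_Z\to\OO_Z$ factors through the quotient $J\otimes\OO_Z$. Hence $J\otimes\OO_Z\simeq J\cdot\OO_Z=I\cdot\OO_Z$. Nakayama's lemma gives $I=J$ near $Z$, and (a) follows.

For (b), after removing a closed subset we may assume that $Z\subset X_C$ is non-characteristic. Since $X_C\smallsetminus Z$ is non-characteristic in $X$, the sheaf $J/I$ is supported on $Z$. By Lemma \ref{nonchar}, an equation of $Z$ is a nonzerodivisor on $\OO_{X_C}/I$, and $I\cdot\OO_Z=I_k(D_Z,\alpha)$. Hence $I=J$, and $Z\subset X$ satisfies $(E_{k,\alpha})$ for all $k$ and $\alpha$. By Proposition \ref{key} it satisfies all $(S_{k,\alpha})$, so it is non-characteristic by Lemma \ref{nonchar}.
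\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemma \ref{nonchar} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. If (iii) holds, then Lemma \ref{monotone} gives $(E_{p,\gamma})$ for all $p\le k$ and $\gamma\in\A(D)$. Proposition \ref{key} yields $(S_{k,1})$, which is (iv).

Finally, assume (iv). By Lemma \ref{curve}(a) and Proposition \ref{weights}(a), the characteristic locus of $Z\subset X_C$ has codimension at least $2k+2>m$. It is therefore empty, and (i) follows from Lemma \ref{curve}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{key}, (i) implies (ii) and (iii), and clearly (ii) implies (i). Assume (iii). The same proposition gives $(E_{p,\gamma})$ for all $\gamma\in\A(D)$ with $p+\gamma\le\beta$, by induction on $p+\gamma$, and then it gives (i). The bound on $\Sigma$ follows from (ii), Lemma \ref{curve} and Proposition \ref{weights}(b).
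\end{proof}

\begin{example}\label{node}
Let $D$ be the origin in $\mathbf A^1$, and let $g\colon\mathbf A^m\to\mathbf A^1$ be given by $x_1^2+\dots+x_m^2$. Equivalently, restrict a hyperplane of $\mathbf A^{m+1}$ to a tangent paraboloid. We have $\Sigma=\{0\}$, and all $I_k(D,\alpha)$ are trivial. The minimal exponent of $g$ is $m/2$, so $I_k(D_Y,\alpha)$ is trivial for $k+\alpha\le m/2$ by \cite{MP4}. Thus the bound in Theorem \ref{thmB} is attained, and Theorem \ref{thmA} fails for $k<\lfloor m/2\rfloor$.
\end{example}

\subsection{The case of a single coefficient}

Suppose that $Z$ is a hypersurface defined by $t$. Let $X_q\to X$ be the cyclic cover given by $\tau^q=t$, endowed with the pull-back of $D$. We identify $Z$ with the hypersurface $\tau=0$ in $X_q$.

\begin{proposition}\label{cover}
Fix $\alpha$. If $q\gg0$, then $Z\subset X_q$ satisfies $(E_{k,\alpha})$ for all $k$. On the other hand, if $Z$ is characteristic in $X$, then it is characteristic in $X_q$.
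\end{proposition}

\begin{proof}
Write $\M=\M_\alpha$. The corresponding module on $X_q$ is $\M'=\bigoplus_{l=0}^{q-1}\tau^l\M$, and the Galois action shows that its Hodge filtration respects this decomposition. By the uniqueness of the $V$-filtration,
$$V^\gamma\M'=\bigoplus_{l=0}^{q-1}\tau^l\,V^{1+(\gamma-1-l)/q}\M .$$
In particular $V^1\M'\cap\M=V^1\M$, so the last assertion follows from Lemma \ref{nonchar}.

By Theorem \ref{CD}(c), we have $F_k\M'=\sum_j\partial_\tau^jF_{k-j}V^0\M'$. Hence its image in $\N_\alpha$ is spanned by the sections $\partial_\tau^j(\tau^lw)|_Z$, where $w\in\M$, $\tau^lw\in F_{k-j}V^0\M'$, and $j=aq+l$ with $a\ge0$. Such a section is a constant multiple of $v|_Z$, with $v=\partial_t^aw$.

We have $w\in V^{1-(l+1)/q}\M\subseteq V^0\M$, and $w$ lies in $F_{k-j}\M$ away from $Z$. Since $\M$ has no $t$-torsion, it follows from \cite[3.2.2, 3.2.3]{Sa1} that $w\in F_{k-j}\M$. Therefore
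$$v\in F_{k-j+a}V^{1-(j+1)/q}\M .$$
Choose $e$ such that $V^\bullet\M$ jumps only in $\frac1e\ZZ$, and $(t\partial_t+1-\gamma)^e$ kills $\gr^\gamma_V\M$ for all $\gamma$. There is then a polynomial $b$ of degree $e\lfloor e(j+1)/q\rfloor$, with $b(0)=1$ and $b(t\partial_t)v\in V^1\M$. If $q>2e^2$, then $a+\deg b\le j$ for every $j\ge0$. Thus $b(t\partial_t)v\in F_kV^1\M$. This section restricts to $v|_Z$, which lies in $F_k\N_\alpha$ by (\ref{formula}).
\end{proof}

\subsection{Reverse inclusions}

We work with the universal member of the linear system and differentiate with respect to its coefficients. A similar device is used in \cite{Mu} for Bernstein--Sato polynomials.

Locally, let the system be spanned by generators $g_1,\dots,g_N$ of $\fb$. On $X\times\mathbf A^{rN}$ put $t_i=\sum_jy_{ij}g_j$ for $1\le i\le r$. For a small enough dense open subset $T\subseteq\mathbf A^{rN}$, these functions define $\cZ\subset X\times T$ of codimension $r$, smooth over $T$, whose fibers are non-characteristic in $\cZ$ for the pull-back $D_\cZ$ of $D$.

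\begin{proof}[Proof of Theorem \ref{thmC}, first assertion]
We regard sections $u$ of $\M_\alpha$ as sections of its pull-back to $X\times T$, and use the $V$-filtration along $\cZ$. Complete $t_1,\dots,t_r$ to local coordinates. The vector field $\partial/\partial y_{ij}$ of the product kills $u$. Its difference with $g_j\partial_{t_i}$ kills every $t_l$, so it belongs to $V^0\DD_{X\times T}$. Thus if $u\in V^\gamma$, then $\partial_{t_i}(g_ju)\in V^\gamma$ for all $i$, and so $\theta(g_ju)\in V^{\gamma+1}$. As $\theta$ is invertible on $\gr_V^{\gamma'}$ for $\gamma'\neq r$, we deduce
$$g_ju\in V^{\min\{\gamma+1,\,r\}} .$$
Starting from (\ref{low}) and iterating, we get $\fb^{k+r}F_k\M_\alpha\subseteq F_kV^r$. By (\ref{formula}), this gives $\fb^{k+r}I_k(D,\alpha)\cdot\OO_\cZ\subseteq I_k(D_\cZ,\alpha)$. It remains to restrict to a fiber of $\cZ\to T$, using Lemma \ref{nonchar}.
\end{proof}

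For the second assertion we need two lemmas on the $V$-filtration $V_x$ along the point $x$.

\begin{lemma}\label{order}
If $\fb=\fm_x$ and $Z$ is a general fiber of $\cZ\to T$, then for all $\alpha$ and $\gamma$, restriction maps $V_x^\gamma\M_\alpha$ into $V_x^{\gamma-r}\N_\alpha$.
\end{lemma}

\begin{proof}
Let $\pi\colon\cZ\to X$ be the projection. The subvariety $W=\{x\}\times T$ has codimension $m$ in $\cZ$, and ideal $\fm_x\OO_\cZ$. If $\xi$ is a vector field on $X$ vanishing at $x$, write $\xi(t_i)\equiv\sum_ja_{ij}g_j$ modulo $t_i$. Then $\xi-\sum a_{ij}\partial/\partial y_{ij}$ is a lift of $\xi$ tangent to both $\cZ$ and $W$. If $\xi$ is an Euler field $\theta$ for $x$, then $\theta(g_j)\equiv g_j$ modulo $\fm_x^2$. We can then take $a_{ij}\in\fm_x\OO_{X\times T}$, and the lift $\widetilde\theta$ is an Euler field for $W\subset\cZ$.

The ring $V_x^0\DD_X$ is generated by $\OO_X$ and the vector fields vanishing at $x$, and $V^1_x\DD_X=\fm_xV_x^0\DD_X$. A relation $b(\theta+n)u\in V_x^1\DD_X\cdot u$ therefore pulls back to $b(\widetilde\theta+m+r)\pi^*u\in V^1_W\DD_\cZ\cdot\pi^*u$. By (\ref{bfn}), pull-back maps $V^\gamma_x\M_\alpha$ into $V_W^{\gamma-r}\pi^*\M_\alpha$.

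It remains to see that $V_W$ restricts to $V_x$ on a general fiber. Consider the deformation of $\cZ$ to the normal bundle of $W$, with parameter $z$. On it, the module $\pi^*\M_\alpha[z^{\pm1}]$ has $V$-filtration along $z=0$ given by $\bigoplus_jV_W^{\gamma+m-1-j}z^j$; see \cite[(1.2.4)]{CDS}. The same description holds on the fibers over $T$. By \cite[Theorem 1.1]{DMST}, the $V$-filtration of a regular holonomic module along a smooth divisor commutes with restriction to a transversal subvariety that is non-characteristic for the module and for its localization along the divisor. A general fiber over $T$ satisfies this condition, which is independent of $\alpha$.
\end{proof}

\begin{lemma}\label{extend}
Suppose that $m\ge2$ and $x\in D_Z$. Put $e=m$ if $\alpha<1$, and $e=m-1$ if $\alpha=1$. If a section $v\in V_x^{e-k-1}\N_\alpha$ lies in $F_k\N_\alpha$ away from $x$, then $v\in F_k\N_\alpha$.
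\end{lemma}

\begin{proof}
Consider the bigraded module
$$G=\gr^F\Sp_x\N_\alpha=\bigoplus_{p,\gamma}G_{p,\gamma},\qquad G_{p,\gamma}=\gr^F_p\gr_V^\gamma\N_\alpha,$$
over $S=\CC[x_1,\dots,x_m,\xi_1,\dots,\xi_m]$. Here $x_i$ has bidegree $(0,1)$ and $\xi_i$ has bidegree $(1,-1)$. We call $p+\gamma$ the total degree.

\smallskip
\noindent{\bf Claim.} $\Tor^S_\bullet(G,\CC)$ lives in total degrees less than $m+e$.
\smallskip

These groups are computed by the Koszul complex on all the variables, and we look at the two sets of variables separately. In bidegree $(p,\gamma)$, the Koszul complex $K$ of $G$ on the $x_i$ is $\gr^F_p(A^\chi/A^{>\chi})$, with $\chi=\gamma-m$. It is acyclic for $\gamma\ge m$ by Theorem \ref{CD}(a),(b), since the $!$-restriction of $\N_\alpha$ to $x$ is zero. The $\xi_i$ lower $\gamma$, so $\Tor^S_\bullet(G,\CC)$ lives in $\gamma<m$.

The Koszul complex on the $\xi_i$ is, in $F$-degree $p$, the complex $\gr^F_{p-m}\DR(\Sp_x\N_\alpha)$. For a Hodge module $Q$ on a smooth $m$-fold, the compatibility of $\gr^F\DR$ with duality \cite[\S2.4]{Sa1} shows that
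$$\gr^F_q\DR(Q)\text{ is acyclic for all }q>q_0\iff F_{m-q_0-1}\mathbf DQ=0 .$$
Specialization commutes with duality \cite[2.6, 2.30]{Sa2}, so this property passes from $Q$ to $\Sp_xQ$. Let $\mu$ be a log resolution of $(Z,D_Z)$ that is an isomorphism away from $D_Z$, with reduced total transform $E$. By the description of $\N_\alpha$ through logarithmic forms in \cite{MP1}, \cite{MP3}, we have
$$\gr^F_{-q}\DR(\N_\alpha)\simeq R\mu_*\big(\Omega^q(\log E)\otimes L\big)[m-q]$$
for a line bundle $L$, which is trivial if $\alpha=1$. Hence we can take $q_0=0$ for $\N_\alpha$, and $\Tor_\bullet^S(G,\CC)$ lives in $p\le m$. This proves the claim for $\alpha<1$.

Since $R\mu_*\OO=\OO_Z$, we can take $q_0=-1$ for $\N_1/\OO_Z$. For $\alpha=1$, the part of $\Tor^S_\bullet(G,\CC)$ with $p=m$ thus comes from the submodule $\gr^F\Sp_x\OO_Z=\CC[x_1,\dots,x_m]$. This is generated in bidegree $(0,m)$, so its Tor groups have total degree $m<2m-1$. The rest has $p\le m-1$ and $\gamma<m$, which completes the proof of the claim.

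\smallskip
Suppose now that $v\in F_p\N_\alpha\smallsetminus F_{p-1}\N_\alpha$ with $p>k$. Its class in $\gr^F_p\N_\alpha$ is killed by a power of $\fm_x$. The filtration induced by $V_x$ on the stalk of this sheaf is separated, by Theorem \ref{CD}(a) and Krull's theorem. Taking the initial form of the class and multiplying by a suitable monomial, we get a nonzero element of $G_{p,\gamma}$ killed by all $x_i$, with $\gamma\ge e-k-1$.

Thus $K$ is not acyclic in total degree $d=p+\gamma+m\ge m+e$. The part of $K$ of total degree $d$ is a bounded complex of $\CC[\xi_1,\dots,\xi_m]$-modules, graded by $p\ge0$. By the graded Nakayama lemma, its Koszul complex on the $\xi_i$ is not acyclic either. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}, second assertion]
We may assume that $x\in D$. Let $u\in F_k\M_\alpha$. By the first assertion, $u|_Z$ lies in $F_k\N_\alpha$ away from $x$. By (\ref{low}), which holds equally along $x$, and Lemma \ref{order}, we have $u|_Z\in V_x^{-k-r}\N_\alpha$. Lemma \ref{extend} gives $\fm_x^{e+r-1}\cdot u|_Z\subseteq F_k\N_\alpha$. The exponent is $n-1$ if $\alpha<1$, and $n-2$ if $\alpha=1$.
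\end{proof}

\begin{example}\label{cone}
Fix $n=m+r$, $k$ and $\alpha$ with $k+\alpha<m$. Let $f$ be a general form of degree $d\gg0$ on $\mathbf A^n$, with $d\alpha\in\ZZ$, and let $Z$ be a general linear subspace of dimension $m$. Write $\fm$ for the ideal of the origin, and $J_f$, $J_Z$ for the Jacobian ideals of $f$ and $f|_Z$.

The ideal $I_0(D,\alpha)$ is the multiplier ideal of $(\alpha-\epsilon)D$, namely $\fm^{d\alpha-n}$. Differentiating $k$ times gives $\fm^{d\alpha-n}J_f^k\subseteq I_k(D,\alpha)+(f)$. On the other hand, the $V$-filtration of $\N_\alpha$ along the origin is given by the degree plus $m$. Since $f|_Z\in J_Z$, Theorem \ref{CD}(c) yields
$$I_k(D_Z,\alpha)\subseteq J_Z+\fm^{d(k+\alpha)-m}\OO_Z .$$
The ideal $\fm^{k+r-1}\cdot\fm^{d\alpha-n}J_f^k\cdot\OO_Z$ is generated in degree $d(k+\alpha)-m-1$, which is at most $m(d-2)$. It is not contained in $J_Z$. Indeed, this condition is open among forms with $f|_Z$ having an isolated singularity. It holds if $f|_Z=\sum x_i^d$ and $(\partial_{t_1}f)|_Z=\ell^{d-1}$, where $\ell=\sum x_i$, because $\ell^{m(d-2)}\notin J_Z$.

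Therefore the exponent $k+r-1$ does not suffice in Theorem \ref{thmC}. Taking $k=m-1$ if $\alpha<1$, and $k=m-2$ if $\alpha=1$, we see that $n-1$ and $n-2$ are optimal as well.
\end{example}

\subsection{Subadditivity and families}

\begin{proof}[Proof of Corollary \ref{corD}]
As in \cite{MP2}, consider the divisor $B={\rm pr}_1^*D_1+{\rm pr}_2^*D_2$ on $X\times X$. Its filtered module $\M_\alpha$ is the external product of those of $D_1$ and $D_2$; see \cite{MP2} and \cite[\S15]{MP3}. Hence $\Lambda_B=\Lambda_{D_1}\times\Lambda_{D_2}$, and the right-hand side of the formula is the ideal generated by $I_k(B,\alpha)$ on the diagonal. The diagonal is non-characteristic precisely when $\Lambda_{D_1}\cap\Lambda_{D_2}$ is the zero section, and we apply Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Since $h$ is proper, the set $T_0$ of points with non-characteristic fiber is open, and we have seen that it is dense. By Lemma \ref{nonchar}, the fibers over $T_0$ satisfy all $(S_{p,\alpha})$. The local criterion for flatness shows that $\OO_X/I_p(D,\alpha)$ is flat over $T_0$, with fibers $\OO_{X_t}/I_p(D_t,\alpha)$. In particular, the Hilbert polynomial is constant on $T_0$.

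Conversely, suppose that it takes the same value for $Z=X_o$. Choose $C$ as before Lemma \ref{curve}, with local parameter $\tau$ at $o$. Put $I=I_k(D_C,1)$ and $J=\bigcup_a(I:\tau^a)$, so that $\OO_{X_C}/J$ is flat over $C$. We have
$$I_k(D_o)\subseteq I\cdot\OO_Z\subseteq J\cdot\OO_Z .$$
The outer ideals have the same Hilbert polynomial, so all three coincide. Thus $J=I+J\cap(\tau)=I+\tau J$, and $I=J$ by Nakayama's lemma. This shows that $Z\subset X_C$ satisfies $(S_{k,1})$. It is non-characteristic by Theorem \ref{thmA}, and so is $Z\subset X$ by Lemma \ref{curve}(b).
\end{proof}

\end{document}
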